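\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\lf{\lfloor}
\def\rf{\rfloor}
\def\lc{\lceil}
\def\rc{\rceil}
\def\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[2-interval piecewise affine maps]{A short proof of the Laurent--Nogueira theorems on 2-interval piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J91, 37E05}

\begin{abstract}
Laurent and Nogueira computed the rotation number and the limit set of an injective, non-surjective map of $[0,1)$ with two increasing affine branches. They deduced that the rotation number is rational when the parameters are algebraic. We give a short, self-contained proof of these results. The dynamics is read off from two one-line identities satisfied by a single series, and from the distribution function of that series. The transcendence statement which is needed is proved as well, from Liouville's inequality.
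\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Throughout, $I=[0,1)$ and $\lambda,\mu$ are real numbers with $0<\lambda<1$ and $\mu>0$. Put
$$
d=r=1\quad\text{if }\lambda\mu<1,\qquad\qquad
d=\frac{\mu(1-\lambda)}{\mu-1},\quad r=-\frac{\log\lambda}{\log\mu}\quad\text{if }\lambda\mu\ge1 .
$$
For $1-\lambda<\delta<d$, consider the two affine functions on $\R$
$$
f_0(x)=\lambda x+\delta,\qquad f_1(x)=\mu(\lambda x+\delta-1),
$$
and the point $\eta=(1-\delta)/\lambda$, at which $f_0(\eta)=1$ and $f_1(\eta)=0$. Let $\eps(x)=0$ for $x<\eta$ and $\eps(x)=1$ for $x\ge\eta$. The map $f=f_{\lambda,\mu,\delta}:I\to I$ is $f(x)=f_{\eps(x)}(x)$.
\end{definition}

Note that $d,r\le1$ and $0<\eta<1$. We write $\lf x\rf$, $\lc x\rc$, $\{x\}$ for the floor, ceiling and fractional part of $x$, and $u(x^-)$ for the left limit of a function $u$ at $x$. The map $f$ lifts to $F(x)=\lf x\rf+\eps(\{x\})+f(\{x\})$. Its \emph{rotation number} is
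$$
\rho_{\lambda,\mu,\delta}=\lim_{n\to\infty}\frac{F^n(x)}n=\lim_{n\to\infty}\frac{N_n(x)}n,
\qquad N_n(x)=\sum_{k=0}^{n-1}\eps(f^k(x)),\quad x\in I.
$$
Our argument will show that this limit exists and is the same for all $x$. The \emph{limit set} is $C=\bigcap_{n\ge1}f^n(I)$, and $\omega(x)\subset[0,1]$ is the set of limit points of the sequence $(f^n(x))$.

The case $\mu=1$ is treated in \cite{BoSa,Bu,BuC,Co,DH,JaOb,LN18}, and piecewise contractions in \cite{Br}. The three theorems below are due to Laurent and Nogueira \cite{LN}. Their later extension to five parameters \cite{GLN} is obtained by reduction to \cite{LN}. Our purpose is to prove them more simply.

\begin{definition}
For $0<\rho<r$, let
$$
\sigma(\rho)=\sum_{k\ge1}\big(\lf(k+1)\rho\rf-\lf k\rho\rf\big)\lambda^k\mu^{\lf k\rho\rf},
\qquad
\delta(\lambda,\mu,\rho)=\frac{(1-\lambda)(1+\mu\sigma(\rho))}{1+(\mu-1)\sigma(\rho)} .
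$$
\end{definition}

\begin{theorem}
The function $\delta\mapsto\rho_{\lambda,\mu,\delta}$ is continuous, non-decreasing, and maps $(1-\lambda,d)$ onto $(0,r)$.

(i) Let $p/q\in(0,r)$ be in lowest terms. Then $\rho_{\lambda,\mu,\delta}=p/q$ exactly when
$$
\delta(\lambda,\mu,(p/q)^-)\le\delta\le\delta(\lambda,\mu,p/q).
$$
With $S=\sum_{k=1}^{q-2}(\lf(k+1)p/q\rf-\lf kp/q\rf)\lambda^k\mu^{\lf kp/q\rf}$, the end points are
\begin{align*}
\delta(\lambda,\mu,(p/q)^-)&=\frac{(1-\lambda)(1+\mu S)}{1+(\mu-1)S-\lambda^q\mu^{p-1}},\\
\delta(\lambda,\mu,p/q)&=\frac{(1-\lambda)(1+\mu S+\lambda^{q-1}\mu^p(1-\lambda))}{1+(\mu-1)S+\lambda^{q-1}\mu^{p-1}(\mu-\lambda\mu-1)} .
\end{align*}

(ii) Let $\rho\in(0,r)$ be irrational. Then $\rho_{\lambda,\mu,\delta}=\rho$ exactly when $\delta=\delta(\lambda,\mu,\rho)$.
\end{theorem}

\begin{theorem}
If $\lambda$, $\mu$ and $\delta\in(1-\lambda,d)$ are algebraic, then $\rho_{\lambda,\mu,\delta}$ is rational.
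\end{theorem}

The orbits are described by the following function.

\begin{definition}
For $0<\rho<r$ and $y\in I$, let $R(y)=\{y+\rho\}$ and
$$
\phi(y)=\eta+\sum_{k\ge0}\lambda^k\mu^{-\lf y-k\rho\rf}\big(1-\eta+\lf y-(k+1)\rho\rf-\lf y-k\rho\rf\big).
$$
\end{definition}

\begin{theorem}
Let $1-\lambda<\delta<d$, and take $\rho=\rho_{\lambda,\mu,\delta}$ in Definition 3.

(i) If $\rho$ is irrational, then $\phi$ is a bijection from $I$ onto $C$ and $f\circ\phi=\phi\circ R$. The closure $\overline C$ is a Cantor set, and $\omega(x)=\overline C$ for all $x\in I$.

(ii) If $\rho=p/q$ in lowest terms and $\delta<\delta(\lambda,\mu,p/q)$, then $f\circ\phi=\phi\circ R$, and
$C=\phi(I)=\{\phi(m/q):0\le m<q\}$ is a cycle of length $q$. Moreover $\omega(x)=C$ for all $x\in I$.

(iii) If $\delta=\delta(\lambda,\mu,p/q)$ with $p/q$ in lowest terms, then $C$ is empty. The set $\phi(I)$ has $q$ elements, one of which is $1$, and $\omega(x)=\phi(I)$ for all $x\in I$.
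\end{theorem}

As in \cite{Co,JaOb,LN}, we guess $\rho$ first and confirm the guess by an explicit conjugation. Two things make the proof short. The first is that, up to an affine change, $\phi$ is the restriction to $I$ of
$$
Z(y)=\sum_{h\ge0}\mu^h\lambda^{\lf(y+h)/\rho\rf},
$$
which we consider on the whole line, without making it periodic. The two branches of $f$ correspond to two evident identities for $Z$, and the condition on $\delta$ becomes a condition at the single point $y=1$. This replaces the computations in Sections 3 and 4 of \cite{LN}. The second is that the distribution function of $\phi$ semi-conjugates $f$ to the rotation for every $\delta$, including the exceptional values of case (iii). We therefore need neither the existence and continuity theorems for rotation numbers \cite{RT,RT2}, nor a description of the sets $f^n(I)$, nor a second, left-continuous, version of $f$.

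Sums of powers $\lambda^{\lf h/\rho\rf}$ are classical in this subject; see \cite[Section 2]{BoSa} and the proof of \cite[Lemma 2.1]{LN}. Inverting a monotone conjugation is also an old idea, used for $\mu=1$ in \cite{BoSa}.

In \cite{LN}, Theorem 2 is obtained by quoting a theorem of Loxton and van der Poorten \cite{LvdP}. We prove the case that is needed. The method is Mahler's \cite{Ma}, and the plan is that of \cite{LvdP}; see also \cite[Section 2.9]{Ni} and \cite{BuLa}. At positive real points the argument is brief, and no general theory of chains of functional equations is required. We use only standard facts on continued fractions, heights and equidistribution.

Section 2 contains the facts on $\sigma$ and derives Theorem 2 from Theorem 1. Its second part is not used afterwards. Sections 3 and 4 deal with $\phi$ and its distribution function. Theorem 1 follows in Section 5, and the three cases of Theorem 3 in Sections 6, 7 and 8.

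\section{Hecke--Mahler series and transcendence}

\subsection{The function $\sigma$}
For $0<\rho<r$ we have
$$
\theta:=\lambda\mu^\rho<1,
$$
that is, $\mu\lambda^{1/\rho}<1$. This gives the convergence of the series below.

\begin{lemma}\label{sigma}
For $0<\rho<r$, with $h,k$ running over positive integers,
\begin{equation}\label{sig}
\begin{aligned}
\sigma(\rho)&=\sum_{h\ge1}\mu^{h-1}\lambda^{\lc h/\rho\rc-1}=\frac{1-\lambda}{\lambda\mu}\sum_{h/k\le\rho}\lambda^k\mu^h,\\
\sigma(\rho^-)&=\sum_{h\ge1}\mu^{h-1}\lambda^{\lf h/\rho\rf}=\frac{1-\lambda}{\lambda\mu}\sum_{h/k<\rho}\lambda^k\mu^h .
\end{aligned}
\end{equation}
Thus $\sigma$ is strictly increasing and right continuous, and it jumps exactly at the rationals. For $p/q\in(0,r)$ in lowest terms,
\begin{equation}\label{sigrat}
\sigma(p/q)=\frac{S+\lambda^{q-1}\mu^{p-1}}{1-\lambda^q\mu^p},\qquad
\sigma((p/q)^-)=\frac{S+\lambda^{q}\mu^{p-1}}{1-\lambda^q\mu^p}.
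\end{equation}
\end{lemma}

\begin{proof}
The $k$-th term in Definition 2 is non-zero when $k\rho<h\le(k+1)\rho$ for an integer $h$. In that case $k=\lc h/\rho\rc-1$ and $\lf k\rho\rf=h-1$. This gives the first expression for $\sigma(\rho)$. Summing a geometric series in $k$ gives the second, and monotone convergence gives the left limits.

For $\rho=p/q$, replacing $h$ by $h+p$ multiplies the terms of both single series in \eqref{sig} by $\lambda^q\mu^p$. In both, the terms with $h<p$ add up to $S$. This proves \eqref{sigrat}.
\end{proof}

We measure $\delta$ by means of the two numbers
$$
g=f_0(0)-f_1(1)=\delta-\mu(\lambda+\delta-1),\qquad s=\frac{\lambda+\delta-1}{g}.
$$

\begin{lemma}\label{guess}
For $1-\lambda<\delta<d$ we have $g>0$, and there is a unique $\rho\in(0,r)$ with
\begin{equation}\label{cond}
\sigma(\rho^-)\le s\le\sigma(\rho).
\end{equation}
These two inequalities are equivalent to $\delta(\lambda,\mu,\rho^-)\le\delta\le\delta(\lambda,\mu,\rho)$, with the same cases of equality. The map $\delta\mapsto\rho$ is continuous, non-decreasing and onto $(0,r)$.
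\end{lemma}

\begin{proof}
Put $s^*=\lambda/(1-\lambda\mu)$ if $\lambda\mu<1$, and $s^*=\infty$ otherwise. The number $g$ is an affine function of $\delta$, equal to $1-\lambda$ at $\delta=1-\lambda$ and to $\max(1-\lambda\mu,0)$ at $\delta=d$. So $g>0$. Since $s$ has derivative $(1-\lambda)/g^2$ with respect to $\delta$, it increases from $0$ to $s^*$. The identities
\begin{equation}\label{gs}
\delta=g(1+\mu s),\qquad 1-\lambda=g(1+(\mu-1)s)
\end{equation}
show that the inverse function is $\delta=(1-\lambda)(1+\mu s)/(1+(\mu-1)s)$, as in Definition 2.

By \eqref{sig}, $\sigma$ tends to $0$ at $0$, and to $\sum_{h\ge1}\mu^{h-1}\lambda^{\lf h/r\rf}$ at $r$. This sum equals $s^*$: if $\lambda\mu<1$ it is geometric, and otherwise each term is at least $1/\mu$. Hence the intervals $[\sigma(\rho^-),\sigma(\rho)]$, $0<\rho<r$, partition $(0,s^*)$ in increasing order. So $\delta\mapsto\rho$ is well defined, monotone and onto an interval, and therefore continuous.
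\end{proof}

\subsection{Proof of Theorem 2}
If $\lambda,\mu,\delta$ are algebraic, so is $s$. If moreover $\rho=\rho_{\lambda,\mu,\delta}$ were irrational, Theorem 1 (ii) would give $s=\sigma(\rho)$. It is thus enough to prove the following special case of the theorem in \cite{LvdP}.

\begin{proposition}\label{trans}
If $\lambda,\mu$ are algebraic and $\rho\in(0,r)$ is irrational, then $\sigma(\rho)$ is transcendental.
\end{proposition}

For $\alpha>0$, introduce the Hecke--Mahler series
$$
\Psi_\alpha(U,V)=\sum_{i\ge1}\ \sum_{1\le j\le i\alpha}U^iV^j\in\Z[V][[U]].
$$
The next lemma and its proof go back to Hecke \cite{He}.

\begin{lemma}\label{hecke}
If $\alpha$ is irrational and $P\in\Z[U,V,W]$ is non-zero, then $P(U,V,\Psi_\alpha(U,V))\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Divide $P$ by the largest possible power of $V-1$ and set $V=1$. We find that
$$
A(U)=\sum_{k\ge1}\lf k\alpha\rf U^k=\frac{\alpha U}{(1-U)^2}-\sum_{k\ge1}\{k\alpha\}U^k
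$$
is a root of a non-zero polynomial over $\Z[U]$. So $A$ is bounded near each point of the unit circle, except for the finitely many zeros of the leading coefficient. But let $\zeta=\exp(2\pi\mathrm i m\alpha)$, with $m$ any positive integer. By equidistribution, the sequence $\{k\alpha\}\zeta^k$ has Ces\`aro mean $\int_0^1t\exp(2\pi\mathrm imt)\,dt=1/(2\pi\mathrm im)$. Hence $(1-t)A(t\zeta)\to-1/(2\pi\mathrm im)$ as $t\nearrow1$, and $A$ is unbounded near infinitely many points $\zeta$.
\end{proof}

We recall three properties of the absolute logarithmic height $\hgt$ of algebraic numbers \cite[Chapter 3]{Wa}. Let $P$ be an integer polynomial of degree at most $D$ in each variable, and let its length $L$ be the sum of the absolute values of its coefficients. Then
$$
\hgt(P(\gamma_1,\dots,\gamma_l))\le\log L+D\sum_{i}\hgt(\gamma_i),\qquad
\hgt(\gamma/\gamma')\le\hgt(\gamma)+\hgt(\gamma').
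$$
Liouville's inequality states that $\log|\gamma|\ge-[\Q(\gamma):\Q]\hgt(\gamma)$ for $\gamma\neq0$.

\begin{proof}[Proof of Proposition \ref{trans}]
Assume that $\sigma(\rho)$ is algebraic. Let $p_n/q_n$ be the convergents of $\rho=[0;a_1,a_2,\dots]$, with $n$ so large that $0<p_n/q_n<r$. Put
$$
\alpha_n=-\frac{q_n\rho-p_n}{q_{n-1}\rho-p_{n-1}}=[0;a_{n+1},a_{n+2},\dots],\qquad
X_n=\lambda^{q_n}\mu^{p_n},\qquad t_n=\theta^{q_n}.
$$
Then $t_n\to0$, and $X_n/t_n=\mu^{p_n-q_n\rho}\to1$.

\smallskip
\emph{Step 1: a lower bound.}
Let $\sigma_n=\sigma(p_n/q_n)$ if $p_n/q_n<\rho$, and $\sigma_n=\sigma((p_n/q_n)^-)$ otherwise. By \eqref{sig}, the number
$$
W_n=\frac{\lambda\mu}{1-\lambda}\,|\sigma(\rho)-\sigma_n|
$$
is the sum of $\lambda^k\mu^h$ over the lattice points $(k,h)$ of the open cone spanned by $(q_n,p_n)$ and $(1,\rho)$. The vectors $(q_n,p_n)$ and $(q_{n-1},p_{n-1})$ form a basis of $\Z^2$. In the coordinates $(i,j)$ of this basis, the cone is $0<j<i\alpha_n$. Therefore
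\begin{equation}\label{ren}
W_n=\Psi_{\alpha_n}(X_n,X_{n-1})>0 .
\end{equation}
By \eqref{sigrat}, $\sigma_n$ is a quotient of two integer polynomials in $\lambda,\mu$ whose partial degrees and lengths are at most $q_n$. So $X_n,X_{n-1},W_n$ lie in the number field $\Q(\lambda,\mu,\sigma(\rho))$ and have height $O(q_n)$. Liouville's inequality now gives a constant $c>0$ with the following property. For every $D\ge1$ and every $P\in\Z[U,V,W]$ of degree at most $D$ in each variable,
\begin{equation}\label{liou}
P(X_n,X_{n-1},W_n)=0\quad\text{or}\quad|P(X_n,X_{n-1},W_n)|\ge t_n^{cD},\qquad n\ge n_0(P).
\end{equation}

\emph{Step 2: the partial quotients are bounded.}
All terms of the series \eqref{ren} have $i>a_{n+1}$ and $j\ge1$. For large $n$, this gives $0<W_n\le X_n^{a_{n+1}}\le t_n^{a_{n+1}/2}$. Taking $P=W$ in \eqref{liou}, we get $a_{n+1}\le2c$.

By a diagonal extraction, we may now restrict $n$ to a subsequence along which $a_{n+l}$ is eventually constant for each $l\in\Z$. Along it,
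$$
\alpha_n\to\alpha,\qquad q_{n-1}/q_n=[0;a_n,\dots,a_1]\to\beta,
$$
where $\alpha,\beta\in(0,1)$ have infinite continued fractions and so are irrational. We have $X_n=t_n^{1+o(1)}$ and $X_{n-1}=t_n^{\beta+o(1)}$.

\smallskip
\emph{Step 3: an auxiliary polynomial.}
Fix an integer $m>c/\beta$. Since $(m^2+1)^3>m^6$, linear algebra provides a non-zero $P\in\Z[U,V,W]$, of degree at most $m^2$ in each variable, such that
$$
E(U,V)=P(U,V,\Psi_\alpha(U,V))
$$
contains no monomial $U^iV^j$ with both $i,j<m^3$. The series $E$ converges for $|U|,|V|<1$, and it is non-zero by Lemma \ref{hecke}. Let $\nu\ge\beta m^3$ be the minimum of $i+\beta j$ over its monomials. As $\beta$ is irrational, exactly one monomial attains it.

Fix an integer $B>\nu/\beta$. At the point $(X_n,X_{n-1})$, the terms of $E$ of total degree at least $B$ contribute at most $t_n^{\beta B+o(1)}$. The finitely many other terms have distinct exponents $i+\beta j$. Hence $|E(X_n,X_{n-1})|=t_n^{\nu+o(1)}$. As $\alpha$ is irrational, $\Psi_{\alpha_n}$ and $\Psi_\alpha$ agree in total degrees less than $B$ for large $n$. Their coefficients are $0$ or $1$, so $|W_n-\Psi_\alpha(X_n,X_{n-1})|\le t_n^{\beta B+o(1)}$. It follows that
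$$
|P(X_n,X_{n-1},W_n)|=t_n^{\nu+o(1)} ,
$$
and in particular this number is non-zero. Then \eqref{liou} gives $\beta m^3\le\nu\le cm^2$, contrary to the choice of $m$.
\end{proof}

\section{The function $\phi$}

From now on we fix $\delta\in(1-\lambda,d)$, and $\rho$ denotes the number determined by \eqref{cond}. It will be identified with the rotation number in Section 5. For $y\in\R$, let
$$
Z(y)=\sum_{h\ge0}\mu^h\lambda^{\lf(y+h)/\rho\rf},\qquad
\psi(y)=\frac{\delta-gZ(y)}{1-\lambda}=1+\frac{g\,(s-Z(y))}{1-\lambda}.
$$
The series converges locally uniformly. Its $h$-th term is a right continuous step function which drops at each point of $\rho\Z-h$. So $\psi$ is right continuous and non-decreasing. If $\rho$ is irrational, the jumps are dense and $\psi$ is strictly increasing. If $\rho=p/q$ in lowest terms, $\psi$ is constant on each interval $[m/q,(m+1)/q)$ and jumps at each point $m/q$.

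The definition of $Z$ shows that
$$
Z(y+\rho)=\lambda Z(y)\quad(y\in\R),\qquad Z(y)=1+\mu Z(y+1)\quad(0\le y<\rho).
$$
By \eqref{sig}, we also have $Z(1)=\sigma(\rho^-)$ and $Z(1^-)=\sigma(\rho)$. Using \eqref{gs} and \eqref{cond}, we rewrite these facts as
\begin{align}
\psi(y+\rho)&=f_0(\psi(y))\qquad(y\in\R),\label{A}\\
\psi(y)&=\mu(\psi(y+1)-1)\qquad(0\le y<\rho),\label{B}\\
\psi(1^-)&\le1\le\psi(1).\label{Cc}
\end{align}
Moreover, $\psi(1^-)=1$ if and only if $s=\sigma(\rho)$, that is, $\delta=\delta(\lambda,\mu,\rho)$.

For $y\in I$, put $e(y)=\lf y+\rho\rf\in\{0,1\}$, so that $R(y)=y+\rho-e(y)$.

\begin{lemma}\label{conj}
The functions $\phi$ and $\psi$ coincide on $I$. For $y\in I$, we have $0\le\phi(y)\le1$ and
\begin{equation}\label{fe}
\phi(R(y))=f_{e(y)}(\phi(y)).
\end{equation}
Furthermore, $\phi(y)\le\eta$ if $e(y)=0$, and $\phi(y)\ge\eta$ if $e(y)=1$.
\end{lemma}

\begin{proof}
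We first prove the assertions for $\psi$. By \eqref{B} and \eqref{Cc}, $\psi(0)\ge0$ and $\psi(1^-)\le1$, so $\psi(I)\subset[0,1]$. By \eqref{A} and \eqref{Cc}, $f_0(\psi(y))=\psi(y+\rho)$ is at most $1$ if $e(y)=0$, and at least $1$ if $e(y)=1$. Since $f_0(\eta)=1$, this locates $\psi(y)$ with respect to $\eta$. Equation \eqref{fe} is \eqref{A} when $e(y)=0$, and it is \eqref{A} followed by \eqref{B} when $e(y)=1$.

Now let $u_k=\psi(\{y-k\rho\})-\eta$ and $e_k=\lf y-k\rho\rf-\lf y-(k+1)\rho\rf$. The equation just proved reads $u_k=1-\eta-e_k+\lambda\mu^{e_k}u_{k+1}$. The $u_k$ are bounded and $\lambda^k\mu^{e_0+\dots+e_{k-1}}=\lambda^k\mu^{-\lf y-k\rho\rf}=O(\theta^k)$. So iteration gives the series of Definition 3 for $\psi(y)=\eta+u_0$.
\end{proof}

\begin{corollary}
If $\phi(I)\subset I$, then $f\circ\phi=\phi\circ R$ and $\phi(I)\subset C$.
\end{corollary}

\begin{proof}
If $e(y)=0$, then $f_0(\phi(y))=\phi(R(y))<1$, so $\phi(y)<\eta$. Thus $\eps(\phi(y))=e(y)$ for all $y$, and \eqref{fe} gives $f\circ\phi=\phi\circ R$. Hence $f(\phi(I))=\phi(I)$.
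\end{proof}

Say that $x\in I$ \emph{follows} $y\in I$ for $n$ steps if $\eps(f^k(x))=e(R^k(y))$ for $0\le k<n$. The same affine maps then act on $x$ and on $\phi(y)$. With $M=\max(\mu,1/\mu)$, we get
\begin{equation}\label{shadow}
f^n(x)-\phi(R^n(y))=\lambda^n\mu^{\lf y+n\rho\rf}(x-\phi(y)),\qquad
|f^n(x)-\phi(R^n(y))|\le M\theta^n .
\end{equation}

\section{The distribution function $\kappa$}

For $x\in I$, let $\kappa(x)\in[0,1]$ be the Lebesgue measure of the set $\{y\in I:\phi(y)\le x\}$.

\begin{lemma}\label{semi}
For every $x\in I$, we have $\kappa(f(x))=\kappa(x)+\rho-\eps(x)$.
\end{lemma}

\begin{proof}
As $R$ preserves the measure, $\kappa(f(x))$ is the measure of the set of $y\in I$ with $\phi(R(y))\le f(x)$. We compare this condition with $\phi(y)\le x$, using Lemma \ref{conj}. When $e(y)=\eps(x)$, the two are equivalent by \eqref{fe}.

If $\eps(x)=0$, the remaining $y$ form the interval $[1-\rho,1)$. They satisfy
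$$
\phi(y)\ge\eta>x,\qquad\phi(R(y))\le f_1(1)<f_0(0)\le f(x),
$$
so a measure $\rho$ is gained. If $\eps(x)=1$, the remaining $y$ form the interval $[0,1-\rho)$. They satisfy
$$
\phi(y)\le\eta\le x,\qquad\phi(R(y))\ge f_0(0)>f_1(1)>f(x),
$$
so a measure $1-\rho$ is lost.
\end{proof}

We record a consequence. Suppose that, for some constant $b$, the numbers $\kappa(f^k(x))-b$ with $0\le k\le n$ all lie in $I$. By Lemma \ref{semi} they form an orbit segment of $R$, and
\begin{equation}\label{follow}
x\text{ follows }\kappa(x)-b\text{ for }n\text{ steps}.
\end{equation}

\section{Proof of Theorem 1}

Summing Lemma \ref{semi} along an orbit gives
\begin{equation}\label{count}
|N_n(x)-n\rho|=|\kappa(x)-\kappa(f^n(x))|\le1\qquad(x\in I,\ n\ge1).
\end{equation}
Hence the rotation number exists and equals $\rho$. All the assertions now follow from Lemmas \ref{sigma} and \ref{guess}. In particular, the two explicit end points are obtained by substituting \eqref{sigrat} in Definition 2. \qed

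\section{Irrational rotation number}

We prove Theorem 3 (i). Here $\phi$ is strictly increasing and $\phi(1^-)=1$. So $\phi(I)\subset I$ and $\kappa(I)\subset I$. The corollary of Lemma \ref{conj} gives $f\circ\phi=\phi\circ R$ and $\phi(I)\subset C$. Lemma \ref{semi} gives $\kappa\circ f=R\circ\kappa$, and by \eqref{follow} each $x$ follows $\kappa(x)$ forever. So \eqref{shadow} becomes
\begin{equation}\label{attr}
|f^n(x)-\phi(\kappa(f^n(x)))|\le M\theta^n\qquad(x\in I,\ n\ge0).
\end{equation}
A point $z\in C$ is of the form $f^n(x)$ for every $n$, whence $z=\phi(\kappa(z))$. Thus $C=\phi(I)$.

By \eqref{attr}, $\omega(x)$ is the set of limit points of $\phi(R^n(\kappa(x)))$. Orbits of $R$ are dense and $\phi$ is right continuous, so this set is $\overline{\phi(I)}=\overline C$.

Since $\phi$ is strictly increasing and right continuous, $\overline C$ has no isolated point. Finally, $f^n$ is affine on each of finitely many intervals partitioning $I$, with slope $\lambda^n\mu^{N_n(x)}\le M\theta^n$ by \eqref{count}. So the closure of $f^n(I)$ has measure at most $M\theta^n$. Therefore $\overline C$ has empty interior, and it is a Cantor set. \qed

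\section{Rational rotation number}

Let $\rho=p/q$ in lowest terms; the value $\delta=\delta(\lambda,\mu,p/q)$ is allowed. The set $\phi(I)$ consists of the $q$ distinct points $\phi(m/q)$, $0\le m<q$, and $\kappa$ takes its values in $\{0,1/q,\dots,1\}$.

\begin{lemma}\label{rat}
Every $x\in I$ follows some $y\in I$ forever.
\end{lemma}

\begin{proof}
Put $y_k=\kappa(f^k(x))$. If no $y_k$ equals $1$, apply \eqref{follow} with $b=0$. If no $y_k$ equals $0$, apply it with $b=1/q$. By Lemma \ref{semi}, the indices $k$ with $y_k\in\{0,1\}$ form one residue class modulo $q$. So it suffices to show that $y_{k+q}=y_k$ for these indices. Replacing $x$ by $f^k(x)$, we may take $k=0$. Then $y_1,\dots,y_{q-1}\in(0,1)$ and $y_{q-1}=1-p/q$. Write $z=f^{q-1}(x)$.

Suppose that $y_0=0$. By \eqref{follow}, $x$ follows $y=0$ for $q-1$ steps. As $e(R^{q-1}(y))=1$, formulae \eqref{shadow} and \eqref{fe} give
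$$
f_1(z)=\theta^qx+(1-\theta^q)\phi(y)\ge0 .
$$
So $z\ge\eta$, and $y_q=0$ by Lemma \ref{semi}.

Suppose that $y_0=1$. By \eqref{follow}, $x$ follows $y=1-1/q$ for $q-1$ steps. Now $e(R^{q-1}(y))=0$, and in the same way
$$
f_0(z)=\theta^qx+(1-\theta^q)\phi(y)<1 .
$$
So $z<\eta$ and $y_q=1$.
\end{proof}

For each $y\in I$, the sequence $\phi(R^n(y))$ runs periodically through $\phi(I)$. By Lemma \ref{rat} and \eqref{shadow}, every point of $f^n(I)$ lies within $M\theta^n$ of this finite set, and
\begin{equation}\label{both}
C\subset\phi(I),\qquad\omega(x)=\phi(I)\quad\text{for all }x\in I.
\end{equation}

If $\delta<\delta(\lambda,\mu,p/q)$, then $\phi(1^-)<1$. The corollary of Lemma \ref{conj} applies and gives $f\circ\phi=\phi\circ R$ and $\phi(I)\subset C$. Together with \eqref{both}, this proves Theorem 3 (ii). \qed

\section{The right end point}

Let $\delta=\delta(\lambda,\mu,p/q)$. Then $\rho=p/q$ and $\phi(1-1/q)=\phi(1^-)=1$. By \eqref{both}, the set $C$ is finite, and clearly $f(C)\subset C$. If $C$ were non-empty, it would contain a periodic point $x$. We would then have $\omega(x)\subset I$, whereas $1\in\phi(I)=\omega(x)$. So $C$ is empty, and Theorem 3 (iii) follows from \eqref{both}. \qed

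\begin{thebibliography}{99}

\bibitem{BoSa}
J. Bowman and S. Sanderson. {\it Angels' staircases, Sturmian sequences, and trajectories on homothety surfaces}, J. Mod. Dyn. {\bf 16} (2020), 109--153.

\bibitem{Br}
J. Br\'emont. {\it Dynamics of injective quasi-contractions}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 19--44.

\bibitem{Bu}
Y. Bugeaud. {\it Dynamique de certaines applications contractantes, lin\'eaires par morceaux, sur $[0,1[$}, C. R. Acad. Sci. Paris S\'er. I {\bf 317} (1993), 575--578.

\bibitem{BuC}
Y. Bugeaud and J.-P. Conze. {\it Calcul de la dynamique de transformations lin\'eaires contractantes mod 1 et arbre de Farey}, Acta Arith. {\bf 88} (1999), 201--218.

\bibitem{BuLa}
Y. Bugeaud and M. Laurent. {\it Transcendence and continued fraction expansion of values of Hecke--Mahler series}, Acta Arith. {\bf 209} (2023), 59--90.

\bibitem{Co}
R. Coutinho. {\it Din\^amica simb\'olica linear}, Ph.D. thesis, Instituto Superior T\'ecnico, Lisbon, 1999.

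\bibitem{DH}
E. J. Ding and P. C. Hemmer. {\it Exact treatment of mode locking for a piecewise linear map}, J. Statist. Phys. {\bf 46} (1987), 99--110.

\bibitem{GLN}
J. P. Gaiv\~ao, M. Laurent and A. Nogueira. {\it Rotation number of 2-interval piecewise affine maps}, arXiv:2212.10944.

\bibitem{He}
E. Hecke. {\it \"Uber analytische Funktionen und die Verteilung von Zahlen mod. eins}, Abh. Math. Sem. Univ. Hamburg {\bf 1} (1922), 54--76.

\bibitem{JaOb}
S. Janson and A. \"Oberg. {\it A piecewise contractive dynamical system and election methods}, arXiv:1709.06398.

\bibitem{LN18}
M. Laurent and A. Nogueira. {\it Rotation number of contracted rotations}, J. Mod. Dyn. {\bf 12} (2018), 175--191.

\bibitem{LN}
M. Laurent and A. Nogueira. {\it Dynamics of 2-interval piecewise affine maps and Hecke-Mahler series}, J. Mod. Dyn. {\bf 17} (2021), 33--63. Numbering as in arXiv:1907.08655.

\bibitem{LvdP}
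J. H. Loxton and A. J. van der Poorten. {\it Arithmetic properties of certain functions in several variables III}, Bull. Austral. Math. Soc. {\bf 16} (1977), 15--47.

\bibitem{Ma}
K. Mahler. {\it Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. {\bf 101} (1929), 342--366.

\bibitem{Ni}
K. Nishioka. {\it Mahler Functions and Transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{RT}
F. Rhodes and C. Thompson. {\it Rotation numbers for monotone functions on the circle}, J. London Math. Soc. (2) {\bf 34} (1986), 360--368.

\bibitem{RT2}
F. Rhodes and C. Thompson. {\it Topologies and rotation numbers for families of monotone functions on the circle}, J. London Math. Soc. (2) {\bf 43} (1991), 156--170.

\bibitem{Wa}
M. Waldschmidt. {\it Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

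\end{thebibliography}
\end{document}
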